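\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\Ob}{\mathcal O}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Nonlocal minimal surfaces above an obstacle]{A maximum principle proof of optimal regularity for nonlocal minimal surfaces above an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Caffarelli, De Silva and Savin on the $C^{1,\frac12+s}$ regularity of nonlocal minimal surfaces constrained by an obstacle. The sharp exponent comes from a one-dimensional barrier rather than from a monotonicity formula.
\end{abstract}

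\maketitle

\section{Introduction and main results}

This note concerns the regularity of a nonlocal minimal surface at the points where it rests on an obstacle. Let $n\ge2$ and $s\in(0,\frac12)$. The $s$-perimeter of $E\subset\R^n$ in $B_1$, introduced in \cite{CRS}, is
$$\mathcal P^s_{B_1}(E):=\frac12\iint_{\R^{2n}\setminus(\C B_1)^2}\frac{|\chi_E(x)-\chi_E(y)|}{|x-y|^{n+2s}}\,dx\,dy,$$
where $\C$ denotes the complement. We give a new proof of the main result of Caffarelli, De Silva and Savin \cite[Theorem 1.1]{CDS1}.

\begin{thm}\label{main}
Let $\alpha>\frac12+s$ and let $\Ob\subset\R^n$ be a domain of class $C^{1,\alpha}$. Let $E$ minimize $\mathcal P^s_{B_1}$ among the sets which contain $\Ob\cap B_1$ and agree with $E$ outside $B_1$, and suppose that $0\in\p E\cap\p\Ob$. Then $\p E$ is a $C^{1,\frac12+s}$ graph in $B_{\delta_0}$, where $\delta_0>0$ depends only on $n$, $s$ and the $C^{1,\alpha}$ norm of $\p\Ob$. The norm of the graph is bounded in terms of these quantities and $\alpha$.
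\end{thm}

The proof in \cite{CDS1} first reaches every exponent below $\frac12+s$ by an improvement of flatness, which rests on a Harnack inequality, compactness, and the optimal regularity for the fractional obstacle problem \cite{CSS}. The endpoint then follows from an Almgren formula with right hand side, proved in \cite{CDS2}. The theory of almost minimizers \cite{CG,DVV,DSVV} gives only exponents below $2s$. For linear operators the sharp exponent can also be obtained by classifying blow-ups, see \cite{CRoS}.

We replace both stages of \cite{CDS1} by evaluating the equation at maximum points. In Section 2 we compare the fractional curvature at a contact point with that at a nearby free point. This gives a hole-filling inequality, and shows that $\p E$ is a $C^{1,\beta}$ graph for some $\beta>2s$. From then on all equations hold classically. In Section 3 we show that the curvature, with its sign reversed, is almost concave and almost $(\frac12-s)$-harmonic where it is positive. A barrier then bounds its growth and improves $\beta$. After finitely many steps we arrive at $\beta=\frac12+s$, and the last step is no different from the others.

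No result on obstacle problems or on almost minimizers is used. We quote only the interior theory of unconstrained $s$-minimal surfaces, including the higher derivative estimates, and two classical facts on the fractional Laplacian. They are stated where they are first needed.

The closest precedent for Section 3 is the work of Silvestre \cite{S} on the obstacle problem for $(-\Delta)^a$. He used the equation of order $2-2a$ satisfied by $(-\Delta)^au$ to obtain almost optimal regularity in general, and optimal regularity when the contact set is convex. The use of semiconvexity and convex hulls to produce a half-space is due to Athanasopoulos and Caffarelli \cite{AC} (see also \cite{CF}), who combine it with a monotonicity formula. What we add is a semiconvexity estimate that survives the freezing of coefficients, and a strict barrier that absorbs the errors at the endpoint. Schauder estimates by the maximum principle for differences go back to Brandt \cite{B}, and hole-filling to Widman \cite{W}. For linear operators, a gain beyond the order of the equation as in Section 2 appears in \cite[Theorem 5.1]{CDS2}. Finally, our Lemma \ref{lin} and the first step of Lemma \ref{hole} are variants of \cite[Lemmas 2.10 and 2.5]{CDS1}, and are proved here in full.

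\section{The surface near the contact set}

Throughout we write
$$a:=\tfrac12+s,\qquad \sigma:=\tfrac12-s=1-a=a-2s,\qquad m:=n+2s.$$
Points of $\R^n$ are $x=(x',x_n)$, and $B_r'$ is a ball of $\R^{n-1}$. Inclusions between measurable sets are understood up to null sets. The set $\ov E$ consists of the points all of whose neighborhoods meet $E$ in positive measure, and $\p E=\ov E\cap\ov{\C E}$.

We may assume that $\alpha<1$. Minimality passes to smaller balls, and only $\Ob\cap B_1$ matters. So after a rotation and a dilation we may also assume that
$$\Ob=\{x_n<\varphi(x')\},\qquad \varphi(0)=0,\quad \nabla\varphi(0)=0,\quad \|\varphi\|_{C^{1,\alpha}(\R^{n-1})}\le1.$$
The points of $\p E\cap\p\Ob\cap B_1$ are the \emph{contact points}. A constant is \emph{universal} if it depends only on $n$ and $s$. The goal of this section is the following statement.

\begin{thm}\label{first}
There are universal $\beta\in(2s,a)$, $r_1>0$ and $C$ such that, in $B'_{r_1}\times(-r_1,r_1)$, the set $E$ is the subgraph of a function $u$ with $|u|\le r_1/2$ and $\|u\|_{C^{1,\beta}(B'_{r_1})}\le C$.
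\end{thm}

We begin with the fractional curvature
$$K_E(x):=\pv\int_{\R^n}\frac{\chi_E(y)-\chi_{\C E}(y)}{|y-x|^m}\,dy.$$
For two sets $E$ and $P$ we have
\begin{equation}\label{diff}
K_E(x)=K_P(x)+2\pv\int_{\R^n}\frac{\chi_E-\chi_P}{|y-x|^m}\,dy .
\end{equation}
If $P$ is the subgraph of $v$, integration in $y_n$ gives $K_P(x',v(x'))=-2Hv(x')$, where
$$Hv(x'):=\pv\int_{\R^{n-1}}G\Big(\frac{v(x')-v(x'+z)}{|z|}\Big)\frac{dz}{|z|^{m-1}},\qquad G(t):=\int_0^t\frac{d\tau}{(1+\tau^2)^{m/2}}.$$
The linearization of $H$ at a plane of slope $p\in\R^{n-1}$ is the operator of order $2a$
$$L_pv(x'):=\pv\int_{\R^{n-1}}\big(v(x')-v(x'+z)\big)J_p(z)\,dz,\qquad J_p(z):=\big(|z|^2+(p\cdot z)^2\big)^{-m/2}.$$

We use three known facts about a set $F\subset\R^n$.

\smallskip

\noindent(A) \emph{Euler--Lagrange inequality} \cite[Theorem 5.1]{CRS}. Suppose that the $s$-perimeter of $F$ cannot be decreased by enlarging $F$ near $x\in\p F$. If $F$ has an interior tangent ball at $x$, then $K_F(x)\le0$.

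\smallskip

\noindent(B) \emph{Density estimate} \cite[Theorem 4.1]{CRS}. If $F$ minimizes the $s$-perimeter in $B_r(x)$ and $x\in\ov F$, then $|F\cap B_r(x)|\ge cr^n$ with $c>0$ universal.

\smallskip

\noindent(C) \emph{Interior regularity} \cite{CRS,BFV,F}. There is a small universal $\eps_0>0$ with the following property. Suppose that $F$ minimizes the $s$-perimeter near each point of $\p F\cap B_1$, that $0\in\p F$, and that $\{x_n<-\eps_0\}\subset F\subset\{x_n<\eps_0\}$ in $B_1$. Then in $B_{1/4}$ the set $F$ is the subgraph of a function $v$ with $|v|\le\eps_0$ and $\|v\|_{C^k(B'_{1/4})}\le C(n,s,k)$ for all $k$.

\smallskip

The precise sources for (C) are as follows. By (A), $\p F$ is a viscosity solution in $B_1$. It is therefore a graph in $B_{1/2}$ with a universal $C^1$ bound, by \cite[Theorem 6.1]{CRS} (stated for viscosity solutions in \cite[Theorem 1.2]{M}). The graph is smooth by \cite[Corollary 2]{BFV}. For a Lipschitz solution of $Hv=f$ and $k\ge1$, \cite[Theorem 1.5]{F} bounds the interior $C^{k+1}$ norm of $v$ in terms of $\|v\|_{C^{0,1}}$ and $\|f\|_{C^k}$. This applies for $k=1,2,\dots$ in turn: once $v$ is cut off, \eqref{diff} shows that $f$ is a smooth function of $(x',v(x'))$ with universal bounds.

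We also need two elementary lemmas. In the first one we omit the primes.

\begin{lem}\label{lin}
Let $2s<\beta<1$, $\|v\|_{C^{1,\beta}(\R^{n-1})}\le M$ and $|p|\le M$. Then $Hv$ and $L_pv$ have norm at most $C$ in $C^{\beta-2s}(\R^{n-1})$. If $p=\nabla v(x_0)$, then for all $x$
$$|(Hv-L_pv)(x)-(Hv-L_pv)(x_0)|\le C|x-x_0|^\beta.$$
Here $C$ depends only on $n,s,\beta,M$.
\end{lem}

\begin{proof}
Let $q(x,z)=(v(x)-v(x+z))/|z|$, $\hat z=z/|z|$ and $r=|x-x_0|$. Then $|q|\le M$, and
$$|q(x,z)+\nabla v(x)\cdot\hat z|\le M|z|^\beta,\qquad |q(x,z)-q(x_0,z)|\le Mr|z|^{\beta-1}.$$
The functions $Hv$, $L_pv$ and $Hv-L_pv$ have the form $\pv\int F(q(x,z),z)|z|^{1-m}dz$, where $F(q,z)$ is $G(q)$, $G'(p\cdot\hat z)q$, or their difference. Since $F(-q,-z)=-F(q,z)$, we may subtract $F(-\nabla v(x)\cdot\hat z,z)$ from the numerator on any ball centered at $z=0$. The three functions are therefore bounded.

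We use the first inequality above for $|z|<r$ and the second for $|z|>r$. The increment of each function between $x_0$ and $x$ is then at most
$$C\int_0^\infty\Lambda(t)\min(t,r)\,t^{\beta-2s-2}\,dt,$$
where $\Lambda(|z|)$ bounds $|\p_qF(\cdot,z)|$ between the arguments involved. We can always take $\Lambda=C$, which gives $Cr^{\beta-2s}$. If $p=\nabla v(x_0)$, all the arguments are within $C(r+|z|)^\beta$ of $-p\cdot\hat z$, where $\p_qF$ vanishes in the third case. So in that case $\Lambda(t)\le C\min(1,(r+t)^\beta)\le C(r+t)^{2s}$, which gives $Cr^\beta$.
\end{proof}

\begin{lem}\label{touch}
Let $x\in\p E\cap\p P\cap B_1$, where $P$ is the subgraph of a function $\psi$ of class $C^{1,\beta}$ near $x'$, with $2s<\beta<1$. If $P\subset E$ near $x$, then $K_E(x)\le0$. If $E\subset P$ near $x$ and $x\notin\p\Ob$, then $K_E(x)\ge0$.
\end{lem}

\begin{proof}
We may assume that $\psi\in C^{1,\beta}(\R^{n-1})$. In both cases $K_E(x)$ is well defined by \eqref{diff}, where the integrand has a sign near $x$.

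Let $P\subset E$ near a closed ball $B\subset B_1$ centered at $x$. Take mollifications $\psi_j$ with $|\psi_j-\psi|\le j^{-2}$, and let $\zeta(y')=|y'-x'|^2/(1+|y'-x'|^2)$. Let $t_j$ be the minimum of $y_n-\psi_j(y')+\zeta(y')/j$ on $\ov{\C E}\cap B$, attained at $x_j$. This set contains $x$ and lies in $\{y_n\ge\psi(y')\}$, so $|t_j|\le j^{-2}$ and $x_j\to x$. The subgraph $P_j$ of $\psi_j-\zeta/j+t_j$ is smooth, lies in $E$ within $B$, and touches $\p E$ at $x_j$. By (A), for large $j$,
$$0\ge K_E(x_j)=K_{P_j}(x_j)+2\int\frac{\chi_E-\chi_{P_j}}{|y-x_j|^m}\,dy.$$
The graphs $\p P_j$ are bounded in $C^{1,\beta}$ and converge to $\p P$, so $K_{P_j}(x_j)\to K_P(x)$. Fatou's lemma in $B$ and dominated convergence outside $B$ give $K_E(x)\le0$.

For the second statement we argue in the same way with $\C E$, which is an unconstrained minimizer near $x$.
\end{proof}

The next lemma is the main step toward Theorem \ref{first}. We denote the height above the obstacle by $h(x):=x_n-\varphi(x')$.

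\begin{lem}\label{hole}
There are universal $\beta_0\in(2s,a)$ and $C$ such that, for every contact point $x_0\in B_{1/4}$,
$$h(x)\le C|x-x_0|^{1+\beta_0}\qquad\text{for all }x\in\ov E.$$
\end{lem}

\begin{proof}
Since $h(x)\le2|x-x_0|$, it suffices to estimate
$$S(r):=\max_{\ov E\cap\ov B_r(x_0)}h,\qquad T(r):=r^{-1-2s}S(r)$$
for small $r$. Let $D:=(E\setminus\Ob)\cap B_1$ and
$$g(x):=-H\varphi(x')+\int_{\C B_1}\frac{\chi_E-\chi_\Ob}{|y-x|^m}\,dy.$$
By Lemma \ref{lin} with $\beta=a$, the norm of $g$ in $C^\sigma(B_{1/2})$ is universally bounded.

\medskip

\textbf{Step 1 -- The contact point.} Lemma \ref{touch} and \eqref{diff}, with $P=\Ob$, give
\begin{equation}\label{contact}
g(x_0)+\int_D\frac{dy}{|y-x_0|^m}\le0 .
\end{equation}
In particular $|D\cap B_{2r}(x_0)|\le Cr^m$. Let $r\le1/4$, and let $x\in\ov E\cap\ov B_r(x_0)$ have $h(x)>0$. The ball $B_{h(x)/2}(x)$ lies in $B_{2r}(x_0)\setminus\ov\Ob$, so (B) gives $h(x)^n\le Cr^m$. Thus
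\begin{equation}\label{flat}
S(r)\le Cr^{1+2s/n}.
\end{equation}

\medskip

\textbf{Step 2 -- A free point.} Let $\rho=\eps r$, with $\eps\le1/4$ to be chosen. By \eqref{flat} there is $r_0=r_0(\eps)\le 1/8$ such that $S(2r)\le\rho$ for $r\le r_0$. Fix such an $r$ and suppose that $S(r)>0$. Let $x_1$ be a point where $S(r)$ is attained, and let $x_*$ maximize
$$h(x)-Q(x'),\qquad Q(x'):=16\,S(2r)\,r^{-2}|x'-x_1'|^2,$$
on $\ov E\cap\ov B_{2r}(x_0)$. Then $t:=h(x_*)\in[S(r),S(2r)]$ and $|x_*'-x_1'|\le r/4$. Hence $|x_*-x_1|\le r/2+\rho$, and $B_\rho(x_*)\subset B_{2r}(x_0)$. In this ball $E$ is contained in $P=\{h<t+Q-Q(x_*')\}$, and $x_*\in\p P\cap\p E\setminus\p\Ob$. We apply Lemma \ref{touch}, and compare $E$ with the translated obstacle $\{h<t\}$:
$$0\le\tfrac12K_E(x_*)=-H\varphi(x_*')+\pv\int\frac{\chi_E-\chi_{\{h<t\}}}{|y-x_*|^m}\,dy.$$

In $B_\rho(x_*)$ we bound $\chi_E$ by $\chi_P$, and compare $P$ and $\{h<t\}$ with their tangent half-spaces at $x_*$. The two half-spaces cancel by symmetry, so this ball contributes at most $C\rho^\sigma+CS(2r)r^{-2}\rho^{1-2s}$.

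Outside $B_\rho(x_*)$ we write the numerator as $(\chi_E-\chi_\Ob)-\chi_{\{0<h<t\}}$. The part of the strip $\{0<h<t\}$ with $\rho<|y'-x_*'|<2\rho$ has measure $ct\rho^{n-1}$ and lies in $B_{5\rho}(x_*)$. So the strip contributes at most $-cS(r)\rho^{-1-2s}$. Altogether, with constants independent of $\eps$,
$$c\,\eps^{-1-2s}\,T(r)\le g(x_*)+\int_{D\setminus B_\rho(x_*)}\frac{dy}{|y-x_*|^m}+C\eps^{1-2s}\,T(2r)+Cr^\sigma.$$
We fix $\eps$ small and universal. Using $g(x_*)\le g(x_0)+Cr^\sigma$ and \eqref{contact}, we obtain
\begin{equation}\label{two}
T(r)+\int_D\frac{dy}{|y-x_0|^m}\le\int_{D\setminus B_\rho(x_*)}\frac{dy}{|y-x_*|^m}+\tfrac12T(2r)+Cr^\sigma.
\end{equation}

\medskip

\textbf{Step 3 -- Hole-filling.} Set
$$\kappa_r(y):=(r+|y-x_0|)^{-m},\qquad \Phi(r):=\int_D(\kappa_0-\kappa_r)\,dy.$$
By \eqref{contact}, $0\le\Phi\le C$. For $y\notin B_\rho(x_*)$ the numbers $|y-x_*|$ and $r+|y-x_0|$ are comparable and differ by at most $3r$. Hence, for a universal $N\ge1$,
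$$|y-x_*|^{-m}\le\kappa_r+Cr(r+|y-x_0|)^{-m-1}\le\kappa_r+N(\kappa_r-\kappa_{2r}).$$
Now \eqref{two} becomes
$$T(r)+\Phi(r)\le N\big(\Phi(2r)-\Phi(r)\big)+\tfrac12T(2r)+Cr^\sigma.$$
Thus $\Psi:=T+(N+1)\Phi$ satisfies
$$\Psi(r)\le\frac N{N+1}\Psi(2r)+Cr^\sigma\qquad\text{whenever $r\le r_0$ and $S(r)>0$.}$$
As $S$ is nondecreasing, we can iterate from any such $r$ up to the scale $r_0$, where $\Psi\le C$. We get $T(r)\le Cr^\delta$ for a universal $\delta\in(0,\sigma)$, and this is trivially true when $S(r)=0$. The lemma follows with $\beta_0=2s+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Let $Z=B'_{3r_1}\times(-3r_1,3r_1)$ with $r_1$ small, and let $\Sigma\subset\R^{n-1}$ be the projection of the set of contact points in $\ov Z$. For a contact point $x_0$ we have $|y-x_0|\le2|y'-x_0'|+|h(y)|$. Since $r_1$ is small, Lemma \ref{hole} gives
\begin{equation}\label{height}
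h(y)\le C\dist(y',\Sigma)^{1+\beta_0}\qquad\text{for }y\in\ov E\cap Z.
\end{equation}
As $0\in\Sigma$, it follows that $\p E\cap Z\subset\{|y_n|<r_1/2\}$, and that every vertical segment through $Z$ meets $\p E$.

Let $x\in\p E\cap Z$ with $|x'|<r_1$, and let $\rho=\rho(x'):=\dist(x',\Sigma)<r_1$. If $\rho=0$, then $x_n=\varphi(x')$ by \eqref{height}. If $\rho>0$, let $\ell$ be the affine function tangent to $\varphi$ at a point of $\Sigma$ nearest to $x'$. The ball $B_\rho(x)\subset Z$ contains no contact point, and in it
$$\{y_n<\ell(y')-C\rho^{1+\beta_0}\}\subset E\subset\{y_n<\ell(y')+C\rho^{1+\beta_0}\},\qquad|\nabla\ell|\le Cr_1^a.$$
So (C) applies to $(E-x)/\rho$. In $B_{\rho/4}(x)$, the set $E$ is the subgraph of a function $v$ with
$$|v-\ell|\le C\rho^{1+\beta_0},\qquad|D^kv|\le C_k\rho^{1-k}\qquad\text{in }B'_{\rho/8}(x'),\quad k\ge1.$$
By \eqref{height}, every point of $\p E\cap Z$ above $x'$ lies in $B_{\rho/4}(x)$, and so equals $x$. Hence, over $B'_{r_1}$, the set $E\cap Z$ is the subgraph of a function $u$, and $u=v$ near $x'$.

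Fix $k$ so large that $\beta:=\beta_0(1-2/k)>2s$. Interpolation between the two bounds on $v$ gives
$$|\nabla u(x')-\nabla\varphi(x')|\le C\rho^\beta,\qquad|D^2u(x')|\le C\rho^{\beta-1}.$$
By \eqref{height}, $u$ is also differentiable on $\Sigma$, with $\nabla u=\nabla\varphi$ there. We conclude that $|\nabla u(x')-\nabla u(y')|\le C|x'-y'|^\beta$, by the second bound if $|x'-y'|<\rho(x')/2$ and by the first one otherwise.
\end{proof}

\section{The linearized obstacle problem}

In this section we improve the exponent in Theorem \ref{first}. We work in $\R^{n-1}$ and omit the primes. For $0<b<2\sigma$ we have $1<2a+b<2$, and we write $C^{2a+b}$ for $C^{1,2s+b}(\R^{n-1})$. In the next theorem $w$ and $\mu$ stand for cut-off versions of $u-\varphi$ and $-\frac12K_E$.

\begin{thm}\label{gain}
Let $0<b<\theta<2\sigma$. Let $w$ and $\mu$ be continuous and compactly supported, with
$$w\ge0,\qquad\mu\ge0,\qquad w\mu=0,\qquad\|w\|_{C^{2a+b}}+\|\mu\|_{L^\infty}\le M.$$
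Assume that for every $x_0$ there is $p=p(x_0)$, with $|p|\le M$, such that
\begin{equation}\label{frozen}
|(L_pw-\mu)(x)-(L_pw-\mu)(x_0)|\le M|x-x_0|^\theta\qquad\text{for all }x.
\end{equation}
Let $\gamma>0$ satisfy
$$\gamma\le\sigma\qquad\text{and}\qquad\gamma<b_1:=b\,\frac{2a+\theta}{2a+b}.$$
Then $\|w\|_{C^{2a+\gamma}}\le C$, with $C$ depending only on $n,s,b,\theta,\gamma,M$.
\end{thm}

Notice that $b<b_1<\theta<1$. The proof consists of three lemmas, in which the hypotheses of the theorem are in force and the constants have the same dependence. We set
$$\Omega:=\{\mu>0\},\qquad d(x):=\dist(x,\C\Omega),\qquad \delta_hw(x):=w(x+h)+w(x-h)-2w(x).$$

\begin{lem}\label{second}
\textup{(i)} We have $\delta_hw\ge-C|h|^{2a+\theta}$ for all $h$.

\textup{(ii)} If $\mu\le Cd^\gamma$, then $\delta_hw\le C'|h|^{2a+\gamma}$ for $|h|\le1$.
\end{lem}

\begin{proof}
Fix a sign, and let $\omega(h):=\max(\pm\delta_hw)\ge0$. Suppose that $\omega(h)>0$, and let the maximum be attained at $x_0$. The function $W:=\omega(h)\mp\delta_hw$ is nonnegative, vanishes at $x_0$, and satisfies
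$$W(x-h)+2W(x)+W(x+h)=4\omega(h)\mp\delta_{2h}w(x)\ge4\omega(h)-\omega(2h).$$
We average over $x\in B_{|h|}(x_0)$, and use \eqref{frozen} with $p=p(x_0)$:
\begin{align*}
4\omega(h)-\omega(2h)&\le C|h|^{1-n}\int_{B_{2|h|}(x_0)}W\le C|h|^{2a}\int W(x_0+z)J_p(z)\,dz\\
&=\pm C|h|^{2a}\,\delta_h(L_pw)(x_0)\le C|h|^{2a}\big(\pm\delta_h\mu(x_0)+2M|h|^\theta\big).
\end{align*}

For the minus sign, $\omega(h)>0$ forces $w(x_0)>0$. Then $\mu(x_0)=0$ and $-\delta_h\mu(x_0)\le0$, so
$$\omega(h)\le\tfrac14\omega(2h)+C|h|^{2a+\theta}.$$
This also holds when $\omega(h)=0$. Since $\omega$ is bounded and $2a+\theta<2$, iteration gives
$$\omega(h)\le C\sum_{j\ge0}4^{-j}|2^jh|^{2a+\theta}\le C|h|^{2a+\theta}.$$

For the plus sign, $w$ is positive at one of the points $x_0\pm h$. There $\mu$ vanishes, and at the other point $d\le2|h|$. Hence $\delta_h\mu(x_0)\le C|h|^\gamma$, and the same iteration gives $\omega(h)\le C(|h|^{2a+\gamma}+|h|^{2a+\theta})$.
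\end{proof}

It remains to show that $\mu\le Cd^\gamma$. Consider the probability measure
$$d\nu(y):=c_{n,s}\,(|y|^2-1)^{-\sigma}|y|^{1-n}\chi_{\{|y|>1\}}\,dy.$$
We recall Riesz's mean value formula (see \cite[Chapter I, \S6]{L}): if $F$ is continuous, $|F(y)|\le C(1+|y|)^\sigma$, and $(-\Delta)^\sigma F=0$ near $\ov B_1$ in the sense of distributions, then $F(0)=\int F\,d\nu$. We also recall that $(y\cdot e)_+^\sigma$ is $\sigma$-harmonic where it is positive (see \cite[Proposition 3.1]{RS}). In particular
\begin{equation}\label{oneD}
\int(1-y\cdot\xi)_+^\sigma\,d\nu(y)=1\qquad\text{for }|\xi|<1.
\end{equation}

\begin{lem}\label{mu}
\textup{(i)} Let $y=\sum\lambda_iy_i$ be a convex combination of points of $\Omega\cap B_R(x_0)$, with $R\le1$. Then
$$\mu(y)\ge\sum\lambda_i\mu(y_i)-CR^{b_1}.$$

\textup{(ii)} Let $0<t<d(x_0)$, $p=p(x_0)$ and $A=(I+p\otimes p)^{-1/2}$, so that $cI\le A\le I$. Then
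$$\mu(x_0)\le\int\mu(x_0+tAy)\,d\nu(y)+Ct^\theta.$$
\end{lem}

\begin{proof}
(i) By Lemma \ref{second}(i),
$$w(x+z)-w(x)\ge2\big(w(x+z/2)-w(x)\big)-C|z|^{2a+\theta}.$$
Iterating, we get $w(x+z)-w(x)\ge\nabla w(x)\cdot z-C|z|^{2a+\theta}$. Since $\sum\lambda_i(y_i-y)=0$, it follows that
$$V(z):=\sum\lambda_iw(y_i+z)-w(y+z)\ge-CR^{2a+\theta}\qquad\text{for all }z.$$
Moreover $V(0)\le0$, because $w(y_i)=0$, and $\|V\|_{C^{2a+b}}\le2M$. Let $p=p(x_0)$. Splitting the integral at $|z|=\eps$, we find
$$\sum\lambda_iL_pw(y_i)-L_pw(y)=L_pV(0)\le C\eps^b+CR^{2a+\theta}\eps^{-2a}.$$
For $\eps^{2a+b}=R^{2a+\theta}$ the right hand side is $CR^{b_1}$. By \eqref{frozen}, replacing $L_pw$ with $\mu$ costs at most $2MR^\theta\le2MR^{b_1}$.

(ii) Let $\tilde w(y)=w(x_0+tAy)$, which vanishes near $\ov B_1$. Since $J_p(Ay)=|y|^{-m}$, the bounded continuous function $F(y)=(L_pw)(x_0+tAy)$ is a constant multiple of $(-\Delta)^a\tilde w$. As $a+\sigma=1$, the distribution $(-\Delta)^\sigma F$ is a multiple of $\Delta\tilde w$, and so it vanishes near $\ov B_1$. Thus $F(0)=\int F\,d\nu$. The claim now follows from \eqref{frozen}, because $\int|y|^\theta d\nu<\infty$ for $\theta<2\sigma$.
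\end{proof}

\begin{lem}\label{barrier}
We have $\mu\le Cd^\gamma$.
\end{lem}

\begin{proof}
Let
$$\eta:=\frac{b_1-\gamma}2,\qquad\delta:=\eta\sigma,\qquad f(t):=\frac t{1+t^\delta}.$$
The function $f$ is increasing, concave and $1$-Lipschitz on $[0,\infty)$, and $0\le f(t)\le t$. We claim that $\mu\le Nf(d^\gamma)$ for a large constant $N$.

If not, $\mu-Nf(d^\gamma)$ has a positive maximum, which we may take to be at the origin. Then $r:=d(0)>0$ and $Nf(r^\gamma)<\mu(0)\le M$. So for large $N$ the number $r$ is as small as we wish, and $\mu(0)\ge r^\gamma$. Set
$$R:=r^{1-\eta},\qquad\rho:=\frac r{1-r^\eta}.$$
For small $r$ we have $r<\rho<2r<R/2$.

\medskip

\textbf{Step 1 -- A half-space.} Let $\Gamma$ be the convex hull of $\Omega\cap B_R$, which is open. For $y\in\Gamma$, the point $(1-r^\eta)y$ is a convex combination of points of $\Omega\cap B_R$ in which the origin has weight at least $r^\eta$. By Lemma \ref{mu}(i),
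$$\mu\big((1-r^\eta)y\big)\ge r^{\eta+\gamma}-Cr^{(1-\eta)b_1}>0,$$
since $(1-\eta)b_1>b_1-\eta=\eta+\gamma$. But $\mu$ vanishes at some point of $\p B_r$, so some point of $\p B_\rho$ is not in $\Gamma$. Separating it from $\Gamma$, we find a unit vector $e$ with
$$\Omega\cap B_R\subset\{x\cdot e<\rho\}.$$
The projection of a point of $B_{R/2}$ onto the plane $\{x\cdot e=\rho\}$ lies in $B_R$, and so outside $\Omega$. Therefore
\begin{equation}\label{half}
d(x)\le(\rho-x\cdot e)_+\qquad\text{in }B_{R/2}.
\end{equation}

\medskip

\textbf{Step 2 -- Comparison.} We apply Lemma \ref{mu}(ii) at the origin with $t=\rho/2$. Since $\mu-\mu(0)\le N\big(f(d^\gamma)-f(r^\gamma)\big)$ everywhere and $N\ge1$, we obtain
$$f(r^\gamma)\le\int f\big(d(\rho Ay/2)^\gamma\big)\,d\nu(y)+Cr^\theta.$$
Let $\xi=Ae/2$ and $X(y)=(1-y\cdot\xi)_+^\gamma$. For $|y|<R/\rho$ the integrand is at most $f(\rho^\gamma X)$, by \eqref{half}. For $|y|\ge R/\rho$ it is at most $(2r|y|)^\gamma$, so this region contributes at most
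$$Cr^\gamma(\rho/R)^{2\sigma-\gamma}\le Cr^{\gamma+\delta}.$$
We also have $f(\rho^\gamma)\le f(r^\gamma)+Cr^{\gamma+\eta}$ and $\theta>\gamma+\eta>\gamma+\delta$. Hence
\begin{equation}\label{sub}
f(\rho^\gamma)\le\int f(\rho^\gamma X)\,d\nu+Cr^{\gamma+\delta}.
\end{equation}

On the other hand, since $\gamma\le\sigma$, \eqref{oneD} and H\"older's inequality give $\int X\,d\nu\le1$. Since $|\xi|\ge c$, the number $q:=\nu(\{X>0\})$ lies in $[\frac12,1-c]$. Jensen's inequality on $\{X>0\}$ gives, for $0<t\le1$,
$$\int f(tX)\,d\nu\le qf(t/q)=\frac t{1+q^{-\delta}t^\delta}\le f(t)-c\,t^{1+\delta}.$$
We take $t=\rho^\gamma$ and compare with \eqref{sub}. The result is $c\,r^{\gamma+\gamma\delta}\le Cr^{\gamma+\delta}$, with constants independent of $N$. As $\gamma<1$, this is false for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gain}]
By Lemmas \ref{barrier} and \ref{second}, $|\delta_hw|\le C|h|^{2a+\gamma}$ for $|h|\le1$. Since $w$ is bounded and $1<2a+\gamma<2$, the conclusion follows from the characterization of H\"older spaces by second differences.
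\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ and $r_1$ be given by Theorem \ref{first}, and let $\tau:=\min(2s,\alpha-a)>0$. We claim that for $0<b<\sigma$
\begin{equation}\label{step}
u\in C_{loc}^{1,2s+b}(B_{r_1})\quad\Longrightarrow\quad u\in C_{loc}^{1,2s+\gamma}(B_{r_1}),\qquad\gamma:=\min\big(\sigma,(1+\tfrac\tau2)b\big),
\end{equation}
with estimates. Starting from Theorem \ref{first}, finitely many applications of \eqref{step} give the exponent $2s+\sigma=\frac12+s$. This proves the theorem, with $\delta_0=r_1/2$ in our normalization.

To prove \eqref{step}, let $\beta=2s+b$. Take $\zeta,\zeta_1\in C_c^\infty(B_{r_1})$ with values in $[0,1]$, such that $\zeta_1=1$ near the support of $\zeta$. Set
$$v:=\zeta_1(u-\varphi),\qquad\tilde u:=\varphi+v,\qquad w:=\zeta v,\qquad\mu(x):=-\tfrac12\zeta(x)K_E(x,u(x)).$$
We have $w\ge0$, and Lemma \ref{touch} with $\psi=u$ gives $\mu\ge0$ and $w\mu=0$. The set $E$ agrees with the subgraph of $\tilde u$ in a fixed neighborhood of the points $(x,u(x))$ with $x\in\operatorname{supp}\zeta$. So by \eqref{diff}, $\mu=\zeta H\tilde u+g$ with $g$ bounded and Lipschitz. In particular $\mu$ is continuous.

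Given $x_0$, take $p=\nabla\tilde u(x_0)$ and write
$$L_pw-\mu=\big[L_p(\zeta v)-\zeta L_pv\big]+\zeta\,(L_p\tilde u-H\tilde u)-\zeta L_p\varphi-g.$$
All four terms are bounded. The first one equals
$$vL_p\zeta-\int\big(\zeta(x)-\zeta(x+z)\big)\big(v(x)-v(x+z)\big)J_p(z)\,dz.$$
It is Lipschitz, because the $x$-gradient of the integrand is bounded by the integrable function $C\min(1,|z|^{1+\beta})|z|^{-m}$. By Lemma \ref{lin}, the second term differs from its value at $x_0$ by at most $C|x-x_0|^\beta$, and the third is bounded in $C^{\alpha-2s}$.

The number $\theta:=b+\tau$ satisfies $\theta\le\beta$ and $\theta<\alpha-2s<2\sigma$. Hence \eqref{frozen} holds with this $\theta$. Finally,
$$b_1=b\Big(1+\frac\tau{2a+b}\Big)>\Big(1+\frac\tau2\Big)b\ge\gamma.$$
Theorem \ref{gain} now bounds $w=\zeta(u-\varphi)$ in $C^{1,2s+\gamma}$. Since $\zeta$ is arbitrary and $2s+\gamma<\alpha$, this proves \eqref{step}.
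\end{proof}

\end{document}
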